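\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\vip}{\vskip.12cm}
\newcommand{\indiq}{{\bf 1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\intot}{\int_0^t }
\newcommand{\dd}{{\rm d}}
\newcommand{\sg}{{\rm sg}}
\newcommand{\tM}{\tilde M}
\newcommand{\Gi}{\Gamma^\infty}
\newcommand{\Ll}{L^2_{\rm loc}}

\begin{document}

\title[Scaling limits of kinetic Fokker-Planck equations]
{All the scaling limits of one dimensional symmetric kinetic Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The velocity of a particle on the line is driven by a Brownian motion and by an arbitrary odd force.
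Assuming only that the velocity does not explode, we give an explicit necessary and sufficient condition
for the position to have a scaling limit, and we determine all the limits. They are the symmetric stable processes
of index $\alpha\in[2/3,2]$, the integrals of signed powers $p\in[0,1]$ of symmetric Bessel processes, and the
processes $\pm t^H$ with $H\geq 1$. Each of them occurs. For a friction force, a non-Brownian limit exists if and only if
the invariant density is regularly varying with index in $(-5,0]$.
This removes the hypothesis at infinity from a theorem of Fournier and Tardif \cite{ft}, and provides its converse.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $F:\rr\to\rr$ be continuous and odd, and let $(B_t)_{t\geq0}$ be a Brownian motion. The velocity and the position of
our particle are given by
\begin{equation}\label{eds}
V_t=B_t-\frac12\intot F(V_s)\dd s \quad\hbox{and}\quad X_t=\intot V_s\dd s.
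\end{equation}
The even function $m(v)=\exp(-\int_0^vF(u)\dd u)$ is an invariant density for $V$. For $v\geq 0$, we set
\begin{gather*}
h(v)=\int_0^v\frac{\dd u}{m(u)},\qquad M(v)=\int_0^v m(u)\dd u,\qquad N(v)=\int_0^v u\,m(u)\dd u,\\
T(v)=2\int_0^vM\dd h,\qquad \Lambda(v)=2\int_0^vN\dd h,\qquad D(v)=\int_0^v\!\!\int_0^v h(x\land y)\dd N(x)\dd N(y).
\end{gather*}
Here $h$ is the scale function, $T(v)$ is the mean time needed to reach the speed $v$, $\Lambda(v)$ is the mean
distance covered meanwhile, and $D$ plays the role of a truncated variance.

\vip

We always assume that $V$ does not explode. This is equivalent to $T(\infty)=\infty$,
see Lemma \ref{basic}-(d). We write $b=T^{-1}$. Nothing else is required of $F$.

\subsection{Main result}

A process $(\Xi_t)_{t\geq0}$, with $\PR(\Xi_t\ne0)>0$ for some $t$, is a {\it scaling limit} of $X$ if there is a Borel
function $a:(0,\infty)\to(0,\infty)$ such that the finite-dimensional distributions of
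$$X^r_t=X_{rt}/a(r)$$
converge to those of $\Xi$ as $r\to\infty$.

\vip

For $\gamma\in(-\infty,\infty]$, we write $f\in\cR_\gamma$ if $f(\lambda x)/f(x)\to\lambda^\gamma$ as $x\to\infty$ for each
$\lambda>1$. For $g$ continuous and increasing, $f\in\cR_\gamma(g)$ means that $g(\infty)=\infty$ and $f\circ g^{-1}\in\cR_\gamma$.

\vip

Let $\varsigma$ be uniform on $\{-1,1\}$, let $S^{(\alpha)}$ be the L\'evy process with
$\E[e^{i\xi S^{(\alpha)}_t}]=e^{-t|\xi|^\alpha}$, and let $U^{(\delta)}$ be the symmetric Bessel process of dimension $\delta>0$
(Definition \ref{bs}). We put $k_2=4$ and
$$
k_\alpha=\frac{\pi\alpha^{\alpha-1}(4-2\alpha)^{\alpha/2}}{2[\Gamma(\alpha)]^2\sin(\pi\alpha/2)}\quad\hbox{for }\alpha\in(0,2).
$$

\begin{thm}\label{mr}
The position $X$ has a scaling limit if and only if one of the following four mutually exclusive conditions holds.

\vip

(a) {\rm L\'evy regime:} $M\in\cR_0(h)$ and $D\in\cR_{2/\alpha-1}(h)$ for some $\alpha\in[2/3,2]$.
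With $v_r$ defined by $2h(v_r)M(v_r)=r$, one can take
$$a(r)=\sqrt{h(v_r)D(v_r)}\quad\hbox{and}\quad \Xi_t=k_\alpha^{1/\alpha}S^{(\alpha)}_t.$$

(b) {\rm Bessel regime:} $M\in\cR_{\delta/2}(T)$ and $b\in\cR_{p/2}$, where either $\delta\in(0,\infty)$ and $p\in(0,1]$,
or $\delta\in(0,2)$ and $p=0$. One can take
$$a(r)=rb(r)\quad\hbox{and}\quad \Xi_t=\delta^{-p/2}\intot\sg(U^{(\delta)}_s)|U^{(\delta)}_s|^p\dd s.$$

(c) {\rm Runaway regime:} $M\in\cR_\infty(T)$ and $b\in\cR_q$ for some $q\in(0,\infty)$. One can take
$$a(r)=rb(r)\quad\hbox{and}\quad\Xi_t=\varsigma\, t^{1+q}/(1+q).$$

(d) {\rm Ballistic regime:} $h\in\cR_0(M)$ and $\Lambda\in\cR_1(T)$. One can take
$$a(r)=\Lambda(b(r))\quad\hbox{and}\quad\Xi_t=\varsigma\, t.$$

The convergence in law of $X^r$ to $\Xi$ holds for the Skorokhod $M_1$ topology in (a) with $\alpha<2$, and for
the topology of locally uniform convergence in all the other cases.
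Each regime, with each of the listed values of its parameters, occurs for some smooth force.
\end{thm}

When the force always opposes the motion, the criterion can be read on $m$ itself.

\begin{cor}\label{friction}
Assume that $F\geq0$ on $[0,\infty)$. Then $X$ has a scaling limit which is not a multiple of a Brownian motion
if and only if $m\in\cR_{-\beta}$ for some $\beta\in[0,5)$. Up to a constant factor, this limit is
$S^{((\beta+1)/3)}$ if $\beta\in[1,5)$ and $\int_0^\cdot U^{(1-\beta)}_s\dd s$ if $\beta\in[0,1)$.
\end{cor}

When the equilibrium has a finite mass, it is enough to look at a single time.

\begin{cor}\label{single}
Assume that $m$ is integrable, or more generally that $M\in\cR_0(h)$. There is a function $a$ such that $X_r/a(r)$ converges
in law to a nonzero random variable if and only if (a) holds.
\end{cor}

For a general force, convergence at a single time does not imply the existence of a scaling limit, see Remark \ref{counter}.

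\subsection{The Fokker-Planck equation}

The law $f_t$ of $(X_t,V_t)$ solves, in the sense of distributions,
$$
\partial_tf_t+v\partial_xf_t=\frac12\partial_v\big(m\,\partial_v(f_t/m)\big).
$$
Let $\varrho_t$ be its $x$-marginal. In case (a), $a(r)\varrho_{rt}(a(r)x)$ converges weakly to the fundamental solution of
$\partial_t\varrho=-k_\alpha(-\Delta)^{\alpha/2}\varrho$. Corollary \ref{single} thus characterizes the even, positive, integrable $C^1$ equilibria
that lead to a normal or fractional diffusion limit. It also shows that no such equilibrium produces an order $\alpha<2/3$.

\subsection{Motivation and references}

The force $F(v)=\beta v/(1+v^2)$ is used to model atoms cooled by a laser, see Barkai, Aghion and Kessler \cite{bak}.
Its diffusion limit was obtained by Nasreddine and Puel \cite{np} for $\beta>5$ and by Cattiaux, Nasreddine and Puel \cite{cnp}
for $\beta=5$. Lebeau and Puel \cite{lp} found the fractional limit for non-integer $\beta\in(1,5)$.

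\vip

Our starting point is the theorem of Fournier and Tardif \cite{ft}. They assume that $m(v)\sim c|v|^{-\beta}$ with $\beta>0$, and
obtain a Brownian motion if $\beta\geq5$, a stable process if $\beta\in[1,5)$ and an integrated Bessel process if $\beta<1$.
These are case (a) with $\alpha=\min\{(\beta+1)/3,2\}$ and case (b) with $p=1$ and $\delta=1-\beta$. Their two logarithmic
corrections are instances of the formula for $a(r)$ in (a), which is of order $(r\log r)^{1/2}$ if $\beta=5$ and
$(r/\log r)^{3/2}$ if $\beta=1$.

\vip

Several extensions have appeared since. Higher dimensions are treated by Fournier and Tardif \cite{ft2}, by Bouin and Mouhot \cite{bm},
who obtain rates, and by Dechicha \cite{d}. B\'ethencourt \cite{b1} proved stable limit theorems for additive functionals of positive recurrent
diffusions, not necessarily symmetric, under a pointwise regular variation hypothesis. In \cite{b2}, he upgraded the stable limit of \cite{ft},
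for $\beta\in(1,5)$, to the $M_1$ topology. Berger, B\'ethencourt and Tardif \cite{bbt} gave integrated regular variation conditions
for the convergence of an additive functional taken at the inverse local time. All these limit theorems give sufficient conditions.
To our knowledge, neither the list of the possible limits of \eqref{eds} nor their domains of attraction were known.

\vip

Converse results do exist for other functionals. The closest one is due to Watanabe \cite{w}, who characterized the diffusions
obeying a generalized arcsine law by means of the Tauberian theorem of Kasahara \cite{k}.
Kotani \cite{ko} and Kasahara and Watanabe \cite{kw1,kw2} extended that theorem, and the associated representation of
L\'evy processes, to singular strings. Lemmas \ref{cont} and \ref{da} below should be seen as a version of their theory. We derive them
from de Branges' theorem, using the change of unknown of Eckhardt and Kostenko \cite{ek} and a rescaling argument as in \cite{ekt}.
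Convergence to Bessel processes goes back to Lamperti \cite{l2} and Stone \cite{s}, and the deterministic growth of diffusions is studied in \cite{kkr}.

\vip

We keep the setting of \cite{ft}: dimension one and an odd force. We say nothing about the non-symmetric or multi-dimensional models just mentioned.

\subsection{Goal and strategy}

The main task is the necessity in Theorem \ref{mr}: we have to recover information on $F$ from the convergence of $X^r$, with
unknown normalization and unknown limit.

\vip

By symmetry, the signs of the velocity at two times are correlated only if $V$ has not vanished in between.
This allows us to read the law of the last zero of $V$ before time $r$ on the increments of $X^r$. This last zero, divided by $r$,
must then converge in law. The theorems of Dynkin-Lamperti and Kasahara leave three possibilities.

\vip

$\bullet$ If $M\in\cR_0(h)$, the local time of $V$ is asymptotically deterministic. Then $X$ is close to a L\'evy process, and we
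have to decide when the latter is attracted by a stable law.

\vip

$\bullet$ If $M\in\cR_\kappa(h)$ with $\kappa\in(0,\infty)$, a monotone function of $V$ converges to a Bessel process.
The law of $\Xi$ determines the asymptotics of this function.

\vip

$\bullet$ If $h\in\cR_0(M)$, which includes all the transient cases, the limit is monotone and the zeros of $V$ give no further information.
We then show that the rescaled hitting times of $|V|$ converge, unless $\Xi$ is linear, and their first two moments yield the result.

\vip

The bounds $\alpha\geq2/3$ and $p\leq1$ both follow from the Cauchy-Schwarz inequality, because $h'M'=1$.

\section{Stable processes, Bessel processes and strings}

We freely use the standard facts on regular variation of \cite[Chapter 1]{bgt}, mainly Karamata's theorem, its converse and the monotone density theorem.

\subsection{Stable processes}

Let $W$ be a Brownian motion, $L^y_t$ its local times and $\theta_\ell$ the right-continuous inverse of $L^0$. By the Ray-Knight theorem
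\cite[Chapter XI]{ry}, the processes $Q_y=L^y_{\theta_1}$ and $Q'_y=L^{-y}_{\theta_1}$, $y\geq0$, are independent copies of a continuous martingale
which starts from $1$, satisfies $\dd\langle Q\rangle_y=4Q_y\dd y$ and vanishes for $y$ large. For $n\in\Ll=\Ll([0,\infty))$, we set
$$I(n)=\int_0^\infty n(y)\dd Q_y\quad\hbox{and}\quad I'(n)=\int_0^\infty n(y)\dd Q'_y.$$
As in \cite{ft}, the stable laws are identified through the following result.

\begin{thm}[Biane and Yor \cite{by}]\label{by}
For $\alpha\in(0,2)$, the limit as $\eta\to0$ of $\int_\eta^\infty y^{1/\alpha-2}(Q_y-Q'_y)\dd y$ exists a.s. Its
characteristic function is $\exp(-\kappa_\alpha|\xi|^\alpha)$, where
$\kappa_\alpha=2^{\alpha-1}\pi\alpha^{2\alpha-1}/([\Gamma(\alpha)]^2\sin(\pi\alpha/2))$.
\end{thm}

Put $c_\alpha=\sqrt{1-\alpha/2}/\alpha$ and $n^{(\alpha)}(y)=c_\alpha\int_1^ys^{1/\alpha-2}\dd s$. One computes that
$\int_0^1[n^{(\alpha)}]^2=1$ and $\kappa_\alpha c_\alpha^\alpha=k_\alpha$. We integrate by parts in Theorem \ref{by}. The boundary term
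$n^{(\alpha)}(\eta)(Q_\eta-Q'_\eta)$ is centered with variance $8\eta[n^{(\alpha)}(\eta)]^2\to0$, so that
\begin{equation}\label{stab}
\E\big[\exp\big(i\xi[I(n^{(\alpha)})-I'(n^{(\alpha)})]\big)\big]=\exp(-k_\alpha|\xi|^\alpha).
\end{equation}

\subsection{Bessel processes}

For $\delta<2$, the next definition is the one used in \cite{ft}.

\begin{defi}\label{bs}
If $\delta\in(0,2)$, we set $U^{(\delta)}_t=\sg(W_{C_t})|W_{C_t}|^{1/(2-\delta)}$, where $C$ is the inverse of
$t\mapsto(2-\delta)^{-2}\intot|W_s|^{-2(1-\delta)/(2-\delta)}\dd s$. If $\delta\geq2$, $U^{(\delta)}$ is the product of $\varsigma$
and of an independent Bessel process of dimension $\delta$ issued from $0$.
\end{defi}

Let $U$ be a continuous process such that $|U|$ is a Bessel process of dimension $\delta<2$ issued from $0$ and such that
$\Theta=\sg(U)|U|^{2-\delta}$ is a local martingale. Then $U$ has the law of $U^{(\delta)}$. Indeed, $\Theta$ spends no time at $0$ and
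$\langle\Theta\rangle_t=\langle|\Theta|\rangle_t=(2-\delta)^2\intot|\Theta_s|^{2(1-\delta)/(2-\delta)}\dd s$,
so that the Dubins-Schwarz theorem gives the above representation.

\subsection{Strings}

For $\pi$ a measure on $[0,\infty)$ with a continuous density, also denoted by $\pi$, the process $J^\pi_\ell=\int_0^\infty L^y_{\theta_\ell}\pi(\dd y)$ is a subordinator.
Its Laplace exponent is $\Phi_\pi(\lambda)=-f'(0)/2$, where $f$ is the bounded solution of
\begin{equation}\label{ode}
f''=2\lambda\pi f,\qquad f(0)=1.
\end{equation}
See \cite[Chapter XI]{ry} for $\lambda>0$; the formula extends analytically to ${\rm Re}\,\lambda>0$.

\begin{thm}[Kasahara \cite{k}, see also \cite{kow}]\label{kas}
Let $\pi\neq0$ and $\kappa\in[0,\infty]$. Then $\Phi_\pi$ is regularly varying at $0$ with index $1/(1+\kappa)$ if and only if
$z\mapsto\pi([0,z])$ belongs to $\cR_\kappa$.
\end{thm}

The endpoints are included. Indeed, by the continuity of Krein's correspondence \cite{k,kow}, a sequence of strings (nondecreasing functions from $[0,\infty)$ to
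$[0,\infty]$) converges to a given string at its continuity points if and only if the Laplace exponents converge pointwise to its exponent.
The string $(z/r)\pi([0,zy])$ has the exponent $z\Phi_\pi(\lambda/r)$, and for each $\kappa\in[0,\infty]$, the exponent of the string $y^\kappa$ is a positive multiple
of $\lambda^{1/(1+\kappa)}$.

\begin{thm}[Dynkin and Lamperti, see {\cite[Theorem III.6]{be}}]\label{dl}
Let $g_r$ be the last point before $r$ of the closed range of a nonzero subordinator. Then $g_r/r$ converges in law as $r\to\infty$ if and only if
the Laplace exponent is regularly varying at $0$, with some index in $[0,1]$. If this index is $0$, the limit is $0$.
\end{thm}

Finally, for $n\in\Ll$ real-valued and $\zeta\notin\rr$, the canonical system
\begin{equation}\label{can}
\begin{pmatrix}-f_2'\\ f_1'\end{pmatrix}=\zeta\begin{pmatrix}n^2&n\\ n&1\end{pmatrix}\begin{pmatrix}f_1\\ f_2\end{pmatrix}
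\end{equation}
has a unique solution with $f_1(0)=1$ and $nf_1+f_2\in L^2(0,\infty)$. The Weyl function $\omega_n(\zeta)=f_2(0)$ is analytic and maps the upper half-plane
into its closure.

\begin{thm}[de Branges, see {\cite[Theorem 2.2 and Proposition 2.3]{ekt}}]\label{db}
For $n_k,n\in\Ll$, we have $\omega_{n_k}\to\omega_n$ locally uniformly off the real line if and only if $n_k\to n$ in $\Ll$.
\end{thm}

In \cite{ekt}, the condition is that the primitives of the matrices in \eqref{can} converge locally uniformly as functions of
$x=\int_0^y(1+n^2)$. For the lower right entry, this means that $\int_0^yn_k^2\to\int_0^yn^2$ for all $y$. For the off-diagonal entry, it then means
that $\int_0^yn_k\to\int_0^yn$ for all $y$. Together, these two conditions amount to convergence in $\Ll$.

\begin{lem}\label{cont}
Let $n_k,n\in\Ll$ be nondecreasing. Then $-I(n)$ is infinitely divisible, with a L\'evy measure carried by $(0,\infty)$. Moreover,
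$I(n_k)\to I(n)$ in law if and only if $n_k\to n$ in $\Ll$.
\end{lem}

\begin{proof}
If $n_k\to n$ in $\Ll$, the bracket $4\int_0^\infty(n_k-n)^2Q$ tends to $0$ a.s., so that $I(n_k)\to I(n)$ in probability.

\vip

Assume that $n$ is $C^1$ on $[0,\infty)$ and set $\pi=n'$. An integration by parts gives $-I(n)=J^\pi_1+n(0)$.
For ${\rm Re}\,\lambda>0$, the solution $f$ of \eqref{ode} satisfies $(|f|^2)''\geq2|f'|^2$. Since $f$ is bounded, this forces $f'\in L^2$.
The pair $f_1=f$, $f_2=f'/(2\lambda)-nf$ solves \eqref{can} with $\zeta=2\lambda$, whence
$\lambda\omega_n(2\lambda)=-\Phi_\pi(\lambda)-\lambda n(0)$ if $\lambda\notin\rr$. Letting $\lambda\to i\xi$, we get
\begin{equation}\label{weyl}
\log\E[e^{i\xi I(n)}]=i\xi\,\omega_n(2i\xi),\qquad\xi>0,
\end{equation}
with the continuous logarithm vanishing at $\xi=0$. Any nondecreasing $n\in\Ll$ is a limit in $\Ll$ of nondecreasing $C^1$ functions. The first assertion, and
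\eqref{weyl} by Theorem \ref{db}, thus extend to such an $n$.

\vip

If now $I(n_k)\to I(n)$ in law, then $\omega_{n_k}\to\omega_n$ on the upper imaginary axis by \eqref{weyl}. The convergence is locally uniform by Vitali's theorem,
and Theorem \ref{db} applies.
\end{proof}

\section{Proofs}

After some preliminaries, we establish the four convergences in Subsections \ref{slevy}, \ref{sbessel} and \ref{sball}.
The necessity is proved in Subsections \ref{szero} and \ref{smono}. The examples and the corollaries come last.

\subsection{Scale function and speed measure}

We extend $h$ to $\rr$ as an odd function, and $T$ and $\Lambda$ as even functions. Equation \eqref{eds} has a unique solution in law, which can be realized as
\begin{equation}\label{rep}
V_t=h^{-1}(W_{A^{-1}_t}),\quad\hbox{where}\quad A_t=\intot[m(h^{-1}(W_s))]^2\dd s
\end{equation}
is defined until $|W|$ reaches $h(\infty)$. It is recurrent if $h(\infty)=\infty$, and $|V_t|\to\infty$ otherwise. We introduce
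$$
\sigma_v=\inf\{t:|V_t|=v\},\qquad g_r=\sup\{t\leq r:V_t=0\},\qquad\Gamma_t=\intot|V_s|\dd s,\qquad\Gamma^r_t=\frac{\Gamma_{rt}}{a(r)}.
$$
For $\varphi$ even, Borel and locally bounded, let $G\varphi(v)=2\int_0^{|v|}\dd h(y)\int_0^y\varphi\,\dd M$. Thus $T=G1$ and $\Lambda=G|\cdot|$.
With $\tM=M\circ b$, the relation $\dd T=2M\dd h$ gives
\begin{equation}\label{bar}
h(b(s))=\int_0^s\frac{\dd u}{2\tM(u)},\qquad G\varphi(b(s))=\int_0^s\bar\varphi(u)\dd u,\quad\hbox{where}\quad
\bar\varphi(u)=\frac1{\tM(u)}\int_0^{b(u)}\varphi\,\dd M.
\end{equation}

\begin{lem}\label{basic}
(a) Given $|V|$, the signs of the excursions of $V$ are independent and uniform.

(b) The process $|V|$ is strong Markov, and two copies started from $x\leq y$ can be coupled so as to remain ordered.
In particular, $|V_t|$ is stochastically nondecreasing in $t$.

(c) For each stopping time $\sigma\leq\sigma_v$, $\E[\int_0^\sigma\varphi(V_s)\dd s]=\E[G\varphi(V_\sigma)]$.

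(d) We have $\E[\sigma_v]=T(v)$, $\E[\Gamma_{\sigma_v}]=\Lambda(v)$, $\PR(\sigma_v\leq t)\leq t/T(v)$ and
$$
\E[\sigma_v^k]\leq k!\,T(v)^k,\qquad\E[\Gamma_{\sigma_v}^2]\leq2\Lambda(v)^2,\qquad\E[\sigma_v^2]=2T(v)^2-2GT(v).
$$

(e) $g_r/r$ converges in law if and only if $M\in\cR_\kappa(h)$ for some $\kappa\in[0,\infty)$ or $h\in\cR_0(M)$. In the latter case, $g_r/r\to0$ in probability.
\end{lem}

\begin{proof}
Point (a) is inherited from $W$, since $A$ depends only on $|W|$. In (b), the Markov property comes from the oddness of $F$,
and we let the two copies move independently until they meet and together afterwards.

\vip

The function $f=G\varphi$ has a locally Lipschitz derivative and solves $f''-Ff'=2\varphi$ a.e., so that
\begin{equation}\label{ito}
G\varphi(V_t)=\intot\varphi(V_s)\dd s+\intot(G\varphi)'(V_s)\dd B_s.
\end{equation}
This gives (c) for bounded $\sigma$, whence $\E[\sigma_v]\leq T(v)$, and then (c) in general by dominated convergence.

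\vip

The first three claims of (d) follow, the third one with $\sigma=t\land\sigma_v$. From any starting point in $[-v,v]$, the means of
$\sigma_v$ and $\Gamma_{\sigma_v}$ are at most $T(v)$ and $\Lambda(v)$, and Kac's moment formula yields the two inequalities.
For the last identity, we stop the local martingale $GT(V_t)-tT(V_t)+t^2/2$ at $\sigma_v$.

\vip

We turn to (e). If $h(\infty)<\infty$, then $g_r$ is a.s. bounded. Also $M(\infty)=\infty$ because $T\leq2hM$, so that $h\in\cR_0(M)$.
If $h(\infty)=\infty$, we define two measures and two processes by
\begin{equation}\label{tz}
\mu([0,z])=M(h^{-1}(z)),\qquad\nu([0,z])=N(h^{-1}(z)),\qquad\tau_\ell=A_{\theta_\ell},\qquad Z_\ell=X_{\tau_\ell}.
\end{equation}
By \eqref{rep} and the occupation times formula, $\tau$ is the sum of two independent copies of $J^\mu$, and $Z$ is the difference of two independent
copies of $J^\nu$. The zero set of $V$ is the closed range of $\tau$. We conclude with Theorems \ref{kas} and \ref{dl}, since
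$M\in\cR_\infty(h)$ is here equivalent to $h\in\cR_0(M)$.
\end{proof}

\begin{rk}
If $V$ is recurrent, points (a) and (b) allow one to couple the velocities issued from two initial conditions so that they coincide after a finite time.
The convergences of Theorem \ref{mr} then hold for any initial condition $(X_0,V_0)$, as in \cite{ft}.
\end{rk}

\begin{lem}\label{kara}
Let $c\in[0,1]$. Then $GT(v)/T(v)^2\to c/2$ as $v\to\infty$ if and only if $\tM\in\cR_{c/(1-c)}$.
\end{lem}

\begin{proof}
By \eqref{bar}, $GT\circ b$ is the primitive of the nondecreasing function
$$\bar T(s)=\frac1{\tM(s)}\int_0^su\,\dd\tM(u)=s\Big(1-\int_0^1\frac{\tM(sx)}{\tM(s)}\dd x\Big).$$
By monotonicity, the first condition is equivalent to $\bar T(s)/s\to c$, that is, to $\int_0^1\tM(sx)\dd x/\tM(s)\to1-c$.
If $c<1$, we apply Karamata's theorem and its converse. If $c=1$, since $\tM$ is increasing, the last condition means that $\tM(sx)/\tM(s)\to0$ for each $x<1$.
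\end{proof}

\subsection{The L\'evy regime}\label{slevy}

Here $h(\infty)=\infty$, and we use the notation \eqref{tz}.

\begin{lem}\label{da}
There is a positive function $c$ such that $Z_z/c(z)$ converges in law to a nonzero variable as $z\to\infty$ if and only if
$\hat D=D\circ h^{-1}$ belongs to $\cR_{2/\alpha-1}$ for some $\alpha\in(0,2]$. In that case, with $c(z)^2=z\hat D(z)$,
the limit has the characteristic function $\exp(-k_\alpha|\xi|^\alpha)$.
\end{lem}

\begin{proof}
Given $c$, define $\nu_z([0,y])=z\nu([0,zy])/c(z)$ and $n_z(y)=\nu_z([0,y])-\nu_z([0,1])$. By Brownian scaling, $J^\nu_z/c(z)$ has the law of $J^{\nu_z}_1$,
which equals $-I(n_z)$ up to an additive constant. Hence $Z_z/c(z)$ has the law of $I(n_z)-I'(n_z)$. Moreover,
\begin{equation}\label{dz}
D_z(y):=\frac{z\hat D(zy)}{c(z)^2}=\int_0^y\!\!\int_0^y(s\land s')\nu_z(\dd s)\nu_z(\dd s')=\int_0^y(n_z(y)-n_z(s))^2\dd s,
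\end{equation}
and in particular $D_z(1)=\int_0^1n_z^2$.

\vip

{\it Step 1.} Assume that $n_z\to0$ locally uniformly on $(0,\infty)$. Since $Q$ and $Q'$ are continuous, compactly supported and start from $1$,
the bracket $4\int_0^\infty n_z^2(Q+Q')$ a.s. equals $8D_z(1)+o(1+D_z(1))$. Consider a sequence along which $D_z(1)\to d\in[0,\infty]$.
By the Dubins-Schwarz theorem, $Z_z/c(z)$ converges along it to the centered Gaussian law of variance $8d$ if $d<\infty$, and is not tight if $d=\infty$.

\vip

{\it Step 2.} Assume that $\hat D\in\cR_{2/\alpha-1}$ and $c(z)^2=z\hat D(z)$. Then $D_z(y)\to y^{2/\alpha-1}$ for each $y>0$.

If $\alpha=2$, then for $0<\eta<K$, $\eta\,\nu_z([\eta,K])^2\leq D_z(K)-D_z(\eta)\to0$, and Step 1 applies with $d=1$.

If $\alpha<2$, put $P_z(y)=\int_0^ys\,\nu_z(\dd s)$. We have $\dd D_z=2P_z\dd\nu_z$, whence
\begin{equation}\label{pz}
P_z(y)^2=\int_0^ys\,\dd D_z(s)\longrightarrow(1-\alpha/2)y^{2/\alpha}.
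\end{equation}
Thus $n_z(y)=\int_1^ys^{-1}\dd P_z(s)$ tends to $n^{(\alpha)}(y)$, locally uniformly on $(0,\infty)$.
Since $\int_0^1n_z^2=1=\int_0^1[n^{(\alpha)}]^2$, the convergence holds in $\Ll$. We conclude with Lemma \ref{cont} and \eqref{stab}.

\vip

{\it Step 3.} Assume conversely that $Z_z/c(z)$ has a nonzero limit. Since $Z$ is a symmetric L\'evy process, this limit is symmetric stable with some index
$\alpha\in(0,2]$, and $c\in\cR_{1/\alpha}$. Multiplying $c$ by a constant, we may assume that its characteristic function is $\exp(-k_\alpha|\xi|^\alpha)$.

\vip

If $\alpha=2$, the L\'evy measure of $J^{\nu_z}$ tends to $0$ outside each neighborhood of $0$. Fix $0<\eta<K$. For $\epsilon>0$ small enough, the
Brownian excursions whose local times exceed $\epsilon$ throughout $[\eta,K]$ have a positive It\^o measure. Each of them produces a jump of $J^{\nu_z}$ of size at least
$\epsilon\nu_z([\eta,K])$. Hence $\nu_z([\eta,K])\to0$, and Step 1 shows that $D_z(1)\to1$. Thus $\hat D(z)\sim c(z)^2/z$ is slowly varying.

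\vip

If $\alpha<2$, recall that infinitely divisible laws converge after centering if and only if their L\'evy measures and truncated second moments converge.
The L\'evy measure of $Z$ is the symmetrization of that of $J^\nu$, which is carried by $(0,\infty)$. Hence $-I(n_z)$ converges, after centering, to an infinitely
divisible law with no negative jumps. Such a law is determined, up to a translation, by its symmetrization. By \eqref{stab}, it is a translate of the law of $-I(n^{(\alpha)})$.
As $I(1)=-1$, there are constants $x_z$ such that $I(n_z+x_z)\to I(n^{(\alpha)})$ in law.
By Lemma \ref{cont}, $n_z+x_z\to n^{(\alpha)}$ in $\Ll$, and also pointwise on $(0,\infty)$ by monotonicity. Now \eqref{dz} gives $D_z(y)\to y^{2/\alpha-1}$
for each $y>0$, whence $\hat D\in\cR_{2/\alpha-1}$.
\end{proof}

\begin{lem}\label{transfer}
Assume that $M\in\cR_0(h)$, put $z=h(v_r)$ and let $a$ be any positive function.

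(a) If $Z_z/a(r)$ converges in law along a sequence $r\to\infty$, then along this sequence, $X^r$ converges in law to the corresponding L\'evy process,
for the $M_1$ topology and in finite-dimensional distributions.

(b) If $X_r/a(r)$ converges in law, then $Z_z/a(r)$ converges to the same limit.
\end{lem}

\begin{proof}
Since $r=2z\mu([0,z])$, the variable $\tau_z/r$ has the law of $\frac12\int_0^\infty(Q+Q')\dd\mu_z$, where $\mu_z([0,y])=\mu([0,zy])/\mu([0,z])$ tends to $1$ for
each $y>0$. Hence $\tau_z/r\to1$ in probability. Consequently, the subordinator $\ell\mapsto\tau_{z\ell}/r$ and its continuous inverse $\ell^r$ both
converge to the identity, locally uniformly in probability.

\vip

In (a), the L\'evy processes $Z^r_\ell=Z_{z\ell}/a(r)$ converge for the $J_1$ topology, and thus for the $M_1$ topology, to a L\'evy process $S$.
On each interval $[\tau_{\ell-},\tau_\ell]$, $X$ moves monotonically from $Z_{\ell-}$ to $Z_\ell$. So $t\mapsto(X^r_t,\ell^r_t)$ is a parametric representation
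of the completed graph of $Z^r$, while $t\mapsto(X^r_t,t)$ is one of the graph of $X^r$. They are locally uniformly close, so that $X^r$ converges to $S$ for $M_1$,
see \cite[Chapter 12]{wh}. The finite-dimensional distributions converge because $S$ has no fixed discontinuity.

\vip

For (b), we condition on $|V|$ and use Lemma \ref{basic}-(a), L\'evy's maximal inequality and the monotonicity of $X$ on each excursion. This gives
$\PR(\sup_{[0,r]}|X|>x)\leq2\PR(|X_r|>x)$. Since $\PR(\tau_{z/2}\leq r)\to1$, the variables $Z_{z/2}/a(r)$, and thus $Z_z/a(r)$, are tight as $r\to\infty$.
By (a), each of their limit points is the limit of $X_r/a(r)$.
\end{proof}

Lemmas \ref{da} and \ref{transfer}-(a) prove the convergence in Theorem \ref{mr}-(a). When $\alpha=2$, it is locally uniform, because the $M_1$ limit is continuous.

\subsection{The Bessel and runaway regimes}\label{sbessel}

We set $Y^r_t=\sg(V_{rt})T(V_{rt})/r$, so that
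\begin{equation}\label{xy}
X^r_t=\intot\sg(Y^r_s)w_r(|Y^r_s|)\dd s,\quad\hbox{where}\quad w_r(y)=\frac{r\,b(ry)}{a(r)}.
\end{equation}

\begin{lem}\label{bessel}
Assume that $\tM\in\cR_{\delta/2}$ with $\delta\in(0,\infty]$. Put $Y=\sg(U^{(\delta)})|U^{(\delta)}|^2/\delta$ if $\delta<\infty$, and $Y_t=\varsigma t$ if $\delta=\infty$.

(a) $Y^r$ converges in law to $Y$ in $C([0,\infty))$.

(b) If, along a sequence, $w_r$ converges to a finite function $w$ at each continuity point of $w$ in $(0,\infty)$, then along this sequence,
$X^r$ converges in law to $\int_0^\cdot\sg(Y_s)w(|Y_s|)\dd s$ in $C([0,\infty))$.
\end{lem}

\begin{proof}
Let $c=\delta/(\delta+2)\in(0,1]$ and $y^r=|Y^r|$. By Lemma \ref{kara} and monotonicity, $f_r(y)=GT(b(ry))/r^2$ tends to $cy^2/2$, locally uniformly on $[0,\infty)$.
By \eqref{ito}, the processes $y^r_t-t$ and $f_r(y^r_t)-\intot y^r_s\dd s$, stopped when $y^r$ reaches $K$, are martingales.
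For bounded stopping times $\rho\leq\rho'\leq\rho+s$ which do not exceed this hitting time,
$$
\E[(y^r_{\rho'}-y^r_\rho)^2]=\E[(y^r_{\rho'})^2-(y^r_\rho)^2]-2\E[y^r_\rho(\rho'-\rho)]\leq\frac{2Ks}c+\frac4c\sup_{y\leq K}\Big|f_r(y)-\frac{cy^2}2\Big|.
$$
Moreover, $\PR(\sup_{[0,t]}y^r\geq K)\leq t/K$ by Lemma \ref{basic}-(d). By Aldous' criterion, $y^r$ is tight as $r\to\infty$.
So is $Y^r$, whose modulus of continuity is at most twice that of $y^r$.

\vip

Let $\tilde Y$ be a limit point and $y=|\tilde Y|$. We can pass to the limit in the stopped martingales for all but countably many $K$. Hence $y_t-t$ and $cy_t^2/2-\intot y_s\dd s$ are
local martingales, and the It\^o formula gives $\dd\langle y\rangle_t=2(1/c-1)y_t\dd t=(4/\delta)y_t\dd t$.
Thus $\delta y$ is a squared Bessel process of dimension $\delta$ if $\delta<\infty$, and $y_t=t$ if $\delta=\infty$.

\vip

If $\delta\geq2$, then $\tilde Y$ does not vanish on $(0,\infty)$. Since $\tilde Y$ and $-\tilde Y$ have the same law, its sign is uniform and independent of $y$.
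If $\delta<2$, then $h\circ b\in\cR_{1-\delta/2}$ by \eqref{bar}. Passing to the limit in the local martingales $h(V_{rt})/h(b(r))$,
we find that $\sg(\tilde Y)|\tilde Y|^{1-\delta/2}$ is a local martingale, and we use the observation following Definition \ref{bs}. This proves (a).

\vip

The process $|Y|$ spends no time in any countable set, and the nondecreasing functions $w_r$ are eventually uniformly bounded on compact sets.
Point (b) thus follows from \eqref{xy}, Skorokhod's representation and dominated convergence.
\end{proof}

With $a(r)=rb(r)$, we have $w_r(y)=b(ry)/b(r)$. Lemma \ref{bessel} therefore proves the convergences in Theorem \ref{mr}-(b) and (c).

\subsection{The ballistic regime}\label{sball}

\begin{proof}[Proof of the convergence in Theorem \ref{mr}-(d)]
By \eqref{bar}, $a=\Lambda\circ b\in\cR_1$ is the primitive of the nondecreasing function $\bar v=(N/M)\circ b$. Hence $\bar v(s)\sim a(s)/s$ is slowly varying.
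Setting $c=a(r)/r$, we deduce that for each fixed $K$,
$$\int_0^{Kr}(\bar v(s)-c)^2\dd s=o(rc^2).$$
Let $f=\Lambda-cT$ and $\sigma=\sigma_{b(Kr)}$. By \eqref{ito}, $\Gamma_t-ct=f(V_t)-\intot f'(V_s)\dd B_s$.
For $t\leq\sigma$, we have $|f(V_t)|\leq\int_0^{Kr}|\bar v-c|=o(rc)$. Since $(f')^2\dd M=2M(N/M-c)^2\dd T$, Lemma \ref{basic}-(c) and \eqref{bar} give
$$
\E\Big[\int_0^\sigma f'(V_s)^2\dd s\Big]=\int_0^{Kr}\frac{2}{\tM(s)}\int_0^s\tM(u)(\bar v(u)-c)^2\dd u\,\dd s\leq2Kr\int_0^{Kr}(\bar v-c)^2=o(r^2c^2).
$$
By Doob's inequality, and since $\PR(\sigma\leq rt)\leq t/K$ with $K$ arbitrary, $\Gamma^r_t\to t$ locally uniformly in probability.

\vip

Fix $0<s<1<t$. By Lemma \ref{basic}-(e), with probability tending to $1$, $V$ has no zero in $[rs,rt]$, and then
$\sup_{[0,t]}|X^r-\sg(V_r)\Gamma^r|\leq2\Gamma^r_s$. Since $s$ is arbitrary and $\sg(V_r)$ is symmetric, the result follows.
\end{proof}

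\subsection{Necessity: the last zero}\label{szero}

In this subsection and in the next one, we assume that $X$ has a scaling limit $\Xi$, with normalization $a$.
We first recall an argument of Lamperti \cite{l1}. After a linear change of time, $\PR(\Xi_1\ne0)>0$. Since $X^r_t=(a(rt)/a(r))X^{rt}_1$, the
convergence of types theorem shows that $a(rt)/a(r)$ has a finite limit for each $t>0$. This limit is positive, as one sees by considering $1/t$.
Hence there is $H\in\rr$ such that
$$
a\in\cR_H\quad\hbox{and}\quad(\Xi_{\lambda t})_{t\geq0}\stackrel d=(\lambda^H\Xi_t)_{t\geq0}\quad\hbox{for all }\lambda>0.
$$
For $s<t$, we set
$$\Sigma_{s,t}=\Big(\sum_O\Big(\int_O|V_u|\dd u\Big)^2\Big)^{1/2},$$
where $O$ runs over the connected components of $\{u\in[s,t]:V_u\ne0\}$. The next lemma says that the particle is never at rest on the macroscopic scale.

\begin{lem}\label{move}
For all $0\leq s<t$, $\lim_{\eta\to0}\limsup_{r\to\infty}\PR(\Sigma_{rs,rt}\leq\eta a(r))=0$.
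\end{lem}

\begin{proof}
By Lemma \ref{basic}-(a), $\E[X_r^2\,|\,|V|]=\Sigma_{0,r}^2$, so that $\PR(|X^r_1|>x)\leq\PR(\Sigma_{0,r}>ca(r))+c^2/x^2$ for all $x,c>0$.
Since $\PR(\Xi_1\neq0)>0$, there is $c>0$ such that $\PR(\Sigma_{0,r}\leq ca(r))\leq1-c$ for all large $r$.

\vip

The quantity $\Sigma_{s,t}$ is nondecreasing in the interval $[s,t]$. It is also a nondecreasing functional of the path $|V|$, because raising the path can
only enlarge or merge the components. Split $[rs,rt]$ into $k$ intervals of length $r'=r(t-s)/k$. By the Markov property and Lemma \ref{basic}-(b), for $r$ large,
$$\PR(\Sigma_{rs,rt}\leq ca(r'))\leq[\PR(\Sigma_{0,r'}\leq ca(r'))]^k\leq(1-c)^k.$$
Since $a(r')/a(r)\to((t-s)/k)^H>0$ and since $k$ is arbitrary, we are done.
\end{proof}

\begin{lem}\label{zero}
Either $M\in\cR_\kappa(h)$ for some $\kappa\in[0,\infty)$, or $h\in\cR_0(M)$.
\end{lem}

\begin{proof}
Fix $0<s'<s<t<t'$ and $\eta>0$, set $\phi(x)=\sg(x)\min\{|x|/\eta,1\}$ and
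$$C_r=\phi(X^r_s-X^r_{s'})\,\phi(X^r_{t'}-X^r_t).$$
By assumption, $\E[C_r]$ has a limit. We now condition on $|V|$.

\vip

If $V$ vanishes in $[rs,rt]$, the two increments involve different excursions. They are independent and symmetric, so that $\E[C_r\,|\,|V|]=0$.
Otherwise, they share exactly one excursion and can be written $\varsigma x+\chi$ and $\varsigma x'+\chi'$, where $x,x'\geq0$ are fixed and
$\varsigma,\chi,\chi'$ are independent and symmetric. Since $\phi$ is odd and nondecreasing, the conditional expectation of $C_r$ is then
$\E[\phi(x+\chi)]\E[\phi(x'+\chi')]\in[0,1]$. Finally, $C_r=1$ if $V$ has no zero in $[rs',rt']$ and if both $\Sigma_{rs',rs}$ and $\Sigma_{rt,rt'}$ exceed $\eta a(r)$. Therefore
$$
\PR(g_{rt'}<rs')-\PR(\Sigma_{rs',rs}\leq\eta a(r))-\PR(\Sigma_{rt,rt'}\leq\eta a(r))\leq\E[C_r]\leq\PR(g_{rt}<rs).
$$
We let $r\to\infty$ and then $\eta\to0$, using Lemma \ref{move}. With $x'=s'/t'$ and $x=s/t$, we obtain
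$$\limsup_{r\to\infty}\PR(g_r/r<x')\leq\liminf_{r\to\infty}\PR(g_r/r<x)\quad\hbox{for all }0<x'<x<1.$$
The laws of $g_r/r$ thus have a single limit point, and Lemma \ref{basic}-(e) applies.
\end{proof}

\begin{lem}\label{middle}
If $M\in\cR_\kappa(h)$ with $\kappa\in(0,\infty)$, then $\tM\in\cR_{\delta/2}$ with $\delta=2\kappa/(1+\kappa)\in(0,2)$, and $b\in\cR_{p/2}$ for some $p\in[0,\infty)$.
\end{lem}

\begin{proof}
The first claim holds because $T\in\cR_{1+\kappa}(h)$ by Karamata's theorem. We can thus use Lemma \ref{bessel}.
For each $y>0$, the probability that $Y^r>y$ throughout $[1,2]$ is bounded below as $r\to\infty$, and on this event $X^r_2-X^r_1\geq w_r(y)$.
By tightness, $\limsup_rw_r(y)<\infty$.

\vip

By Helly's theorem, any sequence $r\to\infty$ has a subsequence along which $w_r$ converges to some finite nondecreasing $w$ at its continuity points.
Then $\int_0^\cdot\sg(Y_s)w(|Y_s|)\dd s$ has the finite-dimensional distributions of $\Xi$. These determine the law of this continuous process, and thus the mean occupation
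measure, on $[0,1]$, of the modulus of its derivative. This measure is the image by $w$ of $\int_0^1\PR(|Y_s|\in\cdot)\dd s$, which is equivalent to the
Lebesgue measure on $(0,\infty)$. Being nondecreasing, $w$ is therefore determined a.e., and $w\not\equiv0$.

\vip

Consequently $w_r(y)\to w(y)$ as $r\to\infty$ at each continuity point $y$. Choose such a point $y_0$ with $w(y_0)>0$. Then $b(ry)/b(ry_0)$ has a finite
positive limit for a.e. $y>y_0$, and $b$ is regularly varying by \cite[Theorem 1.4.1]{bgt}.
\end{proof}

\subsection{Necessity: the monotone limits}\label{smono}

We assume here, in addition, that $h\in\cR_0(M)$. Then
\begin{equation}\label{notslow}
\tM\notin\cR_0.
\end{equation}
Otherwise, \eqref{bar} would give $h\circ b\in\cR_1$, and both $M\circ h^{-1}$ and its inverse would be slowly varying.

\begin{lem}\label{abs}
We have $H\geq1$, and $\Gamma^r$ converges to $\Gi=|\Xi|$ in finite-dimensional distributions.
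\end{lem}

\begin{proof}
For $0<s<t$, Lemma \ref{basic}-(e) shows that with probability tending to $1$,
\begin{equation}\label{nz}
\Gamma^r_t-\Gamma^r_s=|X^r_t-X^r_s|,\quad\hbox{whence}\quad0\leq\Gamma^r_t-|X^r_t|\leq2\Gamma^r_s.
\end{equation}
In particular, $(\Gamma_{2r}-\Gamma_r)/a(r)$ is tight. For $r\geq 1$, the variable $r^{-1}\int_r^{2r}(|V_u|\land1)\dd u$ lies in $[0,1]$ and has a mean at least
$\E[|V_1|\land1]>0$, by Lemma \ref{basic}-(b). Hence $\liminf_r a(r)/r>0$ and $H\geq1$.
By Lemma \ref{basic}-(b) again, $\Gamma^r_s$ is stochastically smaller than $\Gamma^r_{2s}-\Gamma^r_s$, which converges in law to $s^H|\Xi_2-\Xi_1|$.
Letting $s\to0$ in \eqref{nz}, we conclude that $\Gamma^r_t-|X^r_t|\to0$ in probability.
\end{proof}

The process $\Gi$ is nondecreasing and self-similar, hence continuous in probability. We take it right-continuous.

\begin{lem}\label{hone}
If $H=1$, then $\Lambda\in\cR_1(T)$.
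\end{lem}

\begin{proof}
By Lemma \ref{basic}-(b), $\E[e^{-\Gamma^r_2}]\leq\E[e^{-\Gamma^r_1}]^2$. In the limit, $\E[e^{-2\Gi_1}]=\E[e^{-\Gi_2}]\leq\E[e^{-\Gi_1}]^2$.
Thus $\Gi_1$ is a constant $c>0$ and, by monotonicity, $\Gamma^r_t\to ct$ locally uniformly in probability.

\vip

Take $r=T(v)$. Since $\sigma_v/r$ has mean $1$, it is tight, and $\Gamma_{\sigma_v}/a(r)-c\sigma_v/r\to0$ in probability.
By Lemma \ref{basic}-(d) and the Paley-Zygmund inequality, $\PR(\Gamma_{\sigma_v}\geq\Lambda(v)/2)\geq1/8$, so that $\Lambda(v)/a(r)$ remains bounded.
Hence $\Gamma_{\sigma_v}/a(r)$ and $\sigma_v/r$ are bounded in $L^2$. Taking expectations, we get $\Lambda(v)\sim c\,a(T(v))$.
\end{proof}

\begin{lem}\label{hbig}
If $q=H-1>0$, then $b\in\cR_q$ and $\tM\in\cR_{\delta/2}$ for some $\delta\in(0,\infty]$.
\end{lem}

\begin{proof}
Replacing $a$ by an equivalent function, we may assume that $u(r)=a(r)/r\in\cR_q$ is continuous and increasing.
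We set $R^r_t=|V_{rt}|/u(r)$, so that $\Gamma^r_t=\intot R^r_s\dd s$. We denote by $\sigma^r_x=\sigma_{xu(r)}/r$ the hitting time of $x$ by $R^r$,
and by $\PR^r_y$ the law under which $R^r$ starts from $y$.

By Lebesgue's theorem, Fubini's theorem and self-similarity, $\Gi$ a.s. has a finite derivative $\dot\Gamma_t$ at each fixed $t>0$,
and $\dot\Gamma_t$ has the law of $t^q\dot\Gamma_1$.

\vip

{\it Step 1.} We show that for some $\eta>0$,
\begin{equation}\label{bu}
b(r)\geq\eta\,u(r)\quad\hbox{for all large }r.
\end{equation}
By Lemma \ref{basic}-(d), with probability at least $1/2$, we have $\sigma_{b(r)}>r/2$ and thus $\Sigma_{0,r/2}\leq rb(r)/2$. It then suffices to apply Lemma \ref{move}.

\vip

{\it Step 2.} We show that $\PR(\dot\Gamma_1>0)>0$. By \eqref{notslow} and monotonicity, there are $c>0$ and a sequence $r\to\infty$ along which $\tM(r)\leq(1-c)\tM(2r)$.
For such an $r$, let $\varphi(v)=\indiq_{\{|v|>b(r)\}}$. For $s\geq2r$, we have $\bar\varphi(s)=1-\tM(r)/\tM(s)\geq c$, whence $G\varphi\geq c(T-2r)$ by \eqref{bar}.
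Applying Lemma \ref{basic}-(c) to $\varphi$ and to $1$, with $\sigma=(4r)\land\sigma_v$, and letting $v\to\infty$, we get
$$\int_0^{4r}\PR(|V_s|>b(r))\dd s\geq2cr.$$
The integrand is nondecreasing. With \eqref{bu}, this gives $\PR(R^r_t\geq\eta)\geq c/2$ for all $t\geq4$. Hence, for each $s>0$,
$$\E\Big[\eta\land\frac{\Gamma^r_{4+s}-\Gamma^r_4}s\Big]\geq\frac1s\int_4^{4+s}\E[\eta\land R^r_t]\dd t\geq\frac{c\eta}2.$$
Letting $r\to\infty$ along the sequence and then $s\to0$, we find $\E[\eta\land\dot\Gamma_4]>0$.

\vip

{\it Step 3.} We show that a speed, once reached, is kept for a macroscopic time:
\begin{equation}\label{keep}
\lim_{s\to0}\liminf_{r\to\infty}\PR^r_y(\Gamma^r_s>xs)=1\quad\hbox{for all }0<x<y.
\end{equation}
By Step 2 and since $q>0$, we can choose $t>0$ and $x<x_1<x_2<y$ such that
$$p_0:=\PR(x_1<\dot\Gamma_t<x_2)=\PR(x_1\leq\dot\Gamma_t\leq x_2)>0.$$
Let $\gamma\in(0,1)$ satisfy $(1-\gamma)x_1>x$. For $s<t$, consider the events
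\begin{gather*}
E_1=\{x_1s<\Gamma^r_t-\Gamma^r_{t-s}<x_2s\},\\
E_2=\{\Gamma^r_{t+\gamma s}-\Gamma^r_t<y\gamma s\}\cap\{\Gamma^r_{t+s}-\Gamma^r_{t+\gamma s}>xs\},
\end{gather*}
and the stopping time $\rho=\inf\{t'\geq t:R^r_{t'}\leq y\}$. On $E_2$, we have $\rho\leq t+\gamma s$, and thus $\Gamma^r_{\rho+s}-\Gamma^r_\rho>xs$.
The event $E_1$ is known at time $\rho$, and $R^r_\rho\leq y$ when $\rho<\infty$. By the strong Markov property and Lemma \ref{basic}-(b),
$$\PR(E_1\cap E_2)\leq\PR(E_1)\,\PR^r_y(\Gamma^r_s>xs).$$
By the portmanteau theorem and the differentiability of $\Gi$ at $t$,
$$\liminf_{s\to0}\liminf_{r\to\infty}\PR(E_1\cap E_2)\geq p_0\geq\limsup_{s\to0}\limsup_{r\to\infty}\PR(E_1),$$
and \eqref{keep} follows.

\vip

{\it Step 4.} We show that for all $0<x<y$ and $0<t<t'$,
\begin{equation}\label{sand}
\limsup_{r\to\infty}\PR(\sigma^r_y<t)\leq\PR(E)\leq\liminf_{r\to\infty}\PR(\sigma^r_x<t'),
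\end{equation}
where $E$ is the event that $\Gi_{s_2}-\Gi_{s_1}>x(s_2-s_1)$ for some $0\leq s_1<s_2<t'$.

By right-continuity, we can restrict $s_1,s_2$ to the rationals. Thus $E$ is an increasing union of open conditions, each involving finitely many times.
If $\Gamma^r$ satisfies one of them, then $\sigma^r_x<t'$. This proves the second inequality.

For the first one, fix $x'\in(x,y)$, an integer $k$ with $kx'>(k+1)x$, and $s>0$ with $t+2s<t'$.
If $\sigma^r_y<t$ and if $\Gamma^r$ increases by more than $x's$ during $[\sigma^r_y,\sigma^r_y+s]$, then
$$\Gamma^r_{(j+k+1)s/k}-\Gamma^r_{js/k}\geq x's\quad\hbox{for some integer }j\in[0,kt/s].$$
This is a closed condition involving finitely many times, and it implies $E$ when satisfied by $\Gi$. By the strong Markov property,
$\limsup_r\PR(\sigma^r_y<t)\,\PR^r_y(\Gamma^r_s>x's)\leq\PR(E)$. We let $s\to0$ and use \eqref{keep}.

\vip

{\it Step 5.} For $0<t<t'$, pick $\lambda\in(1,t'/t)$ and $y\in(1,\lambda^q)$. For $r$ large, $u(\lambda r)\geq yu(r)$, so that
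$\PR(\sigma^{\lambda r}_1<t)\leq\PR(\sigma^r_y<\lambda t)$. By \eqref{sand},
$$\limsup_{r\to\infty}\PR(\sigma^r_1<t)\leq\liminf_{r\to\infty}\PR(\sigma^r_1<t').$$
Hence $\sigma^r_1$ converges in law in $[0,\infty]$. By \eqref{bu} and since $q>0$, there is $K$ such that $u(r)\leq\eta u(Kr)\leq b(Kr)$ for $r$ large,
that is, $T(u(r))\leq Kr$. By Lemma \ref{basic}-(d), all the moments of $\sigma^r_1$ are bounded, so they converge. In particular,
$$T(u(r))/r\to c_1\quad\hbox{and}\quad\E[\sigma_{u(r)}^2]/r^2\to c_2$$
for some finite $c_1$ and $c_2$. If $c_1=0$, then $\sigma^r_1\to0$ in probability, and \eqref{keep} with $x=1/2$ and $y=1$ implies that
$\PR(\Gi_{2s}\geq s/2)\to1$ as $s\to0$. This is impossible, because $\Gi_{2s}$ has the law of $(2s)^H\Gi_1$ with $H>1$.

So $c_1>0$, and $b(s)\sim u(s/c_1)$ belongs to $\cR_q$. Moreover, $\E[\sigma_v^2]/T(v)^2$ converges as $v\to\infty$, to a limit in $[1,2]$.
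By Lemmas \ref{basic}-(d) and \ref{kara}, $\tM\in\cR_{\delta/2}$ for some $\delta\in[0,\infty]$, and $\delta\neq0$ by \eqref{notslow}.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{mr}]
We go through the cases given by Lemma \ref{zero}.

\vip

If $M\in\cR_0(h)$, Lemmas \ref{transfer}-(b) and \ref{da} show that $D\in\cR_{2/\alpha-1}(h)$ for some $\alpha\in(0,2]$.
The Cauchy-Schwarz inequality gives $v^2\leq h(v)M(v)$, whence
\begin{equation}\label{cs}
D(v)\leq h(v)N(v)^2\leq h(v)v^2M(v)^2\leq h(v)^2M(v)^3.
\end{equation}
Thus $2/\alpha-1\leq2$, and (a) holds.

\vip

In the other cases, Lemmas \ref{middle}, \ref{hone} and \ref{hbig} give (b), (c) or (d), except for the bound $p\leq1$ in (b).
But when $\tM\in\cR_{\delta/2}$ with $\delta<\infty$, the Cauchy-Schwarz inequality and \eqref{bar} yield
$$(b(2s)-b(s))^2\leq\big[h(b(2s))-h(b(s))\big]\tM(2s)\leq\frac{s\tM(2s)}{2\tM(s)}=O(s).$$
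Summing over dyadic scales, $b(s)=O(\sqrt s)$, so that $p\leq1$.

\vip

The four conditions exclude each other, since a scaling limit is unique in law up to a constant factor.
\end{proof}

\subsection{Examples}\label{sex}

We complete the proof of Theorem \ref{mr} by showing that all the cases occur.

\vip

Assume first that $m\in\cR_{-\beta}$ with $\beta\geq0$, for instance $m(v)=(1+v^2)^{-\beta/2}$. Karamata's theorem gives $h\in\cR_{\beta+1}$.
If $\beta<1$, then $M\in\cR_{1-\beta}$ and $T\in\cR_2$, which is (b) with $\delta=1-\beta$ and $p=1$.
If $\beta\geq1$, then $M\in\cR_0$ and $D(v)=2\int_0^v(\int_0^yh\,\dd N)\dd N(y)$ belongs to $\cR_{(5-\beta)_+}$.
This is (a) with $\alpha=\min\{(\beta+1)/3,2\}$, which covers $[2/3,2]$.

\vip

If $q>1/2$ and $F(v)=-v^{1-1/q}$ for $v\geq1$, then $M\in\cR_\infty$ and $M(v)/m(v)\sim v^{1/q-1}$. Hence $T(v)\sim2qv^{1/q}$, and (c) holds.

\vip

For the remaining cases we use oscillating forces. Let $m_k,h_k>0$ satisfy $m_kh_k>1$ for all $k\geq1$. The smooth positive functions on $[k,k+1]$ which equal $1$ near
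both endpoints and have integral $m_k$ form a convex set. On this set, the integral of the reciprocal takes all the values in $(1/m_k,\infty)$.
There is thus a smooth even $m>0$, equal to $1$ on $[-1,1]$, such that $M(k+1)-M(k)=m_k$ and $h(k+1)-h(k)=h_k$. We take $F=-m'/m$.
In the examples below, $M(k+1)\sim M(k)$, so that $T(k+1)-T(k)\sim2M(k)h_k$. The letter $c$ stands for various positive constants.

\vip

$\bullet$ For $\delta>0$ and $p\in(0,1]$, take $m_k=k^{\delta/p-1}$ and $h_k=2k^{2/p-2}/m_k$. Then $M(v)\sim cv^{\delta/p}$ and $T(v)\sim cv^{2/p}$, which is (b).

\vip

$\bullet$ For $q\in(0,1/2]$, take $m_k=e^{(\log k)^2}$ and $h_k=2k^{1/q-2}/m_k$. Then $M(v)\sim cve^{(\log v)^2}/\log v$ and $T(v)\sim cv^{1/q}/\log v$, which is (c).

\vip

$\bullet$ For $\delta>0$, take $m_k=e^{\delta\sqrt k}$ and $h_k=e^{(2-\delta)\sqrt k}$. Then $M(v)\sim c\sqrt v\,e^{\delta\sqrt v}$ and $T(v)\sim cve^{2\sqrt v}$,
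so that $b\in\cR_0$ and $\tM\in\cR_{\delta/2}$. If $\delta<2$, this is (b) with $p=0$. If $\delta>2$, then $h$ is bounded and $(N/M)\circ b\sim b$ is slowly varying,
which is (d). \qed

\begin{rk}\label{counter}
Let $F(v)=-(2+\sin\log v)$ for $v\geq1$. Then $M\in\cR_\infty$ and $T'(v)\sim2/(2+\sin\log v)$. So $b$ is bi-Lipschitz at infinity without being regularly varying, and $\tM\in\cR_\infty$.
By Lemma \ref{bessel}-(a), $X_r/\int_0^rb$ converges in law to $\varsigma$. But $\int_0^rb$ is not regularly varying, by the monotone density theorem, so that $X$ has no scaling limit.
\end{rk}

\subsection{Friction forces and integrable equilibria}

\begin{proof}[Proof of Corollary \ref{friction}]
The sufficiency and the form of the limit were checked at the beginning of Subsection \ref{sex}. Assume that there is a non-Brownian scaling limit.
Since $m$ is nonincreasing on $[0,\infty)$, we have $h(\infty)=\infty$, and $\psi=h^{-1}$ is concave there, with $\psi'=m\circ\psi$.
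The measures $\mu$ and $\nu$ of \eqref{tz} have the densities $(\psi')^2$ and $\psi(\psi')^2$. In particular $M\circ\psi$ is concave, and cannot belong to $\cR_\infty$.
By Lemma \ref{zero}, $M\in\cR_\kappa(h)$ with $\kappa<\infty$.

\vip

If $\kappa>0$, the monotone density theorem gives $\psi'\in\cR_{\gamma-1}$ with $\gamma=(1+\kappa)/2$.

\vip

If $\kappa=0$, then (a) holds with $\alpha<2$. By \eqref{pz}, $\int_0^zy\psi(y)\psi'(y)^2\dd y$ belongs to $\cR_{1/\alpha}$.
The integrand is the product of $y^2$ and of the nonincreasing function $(\psi(y)/y)\psi'(y)^2$. After the substitution $x=y^3$, the monotone density theorem gives
$\psi(\psi')^2\in\cR_{1/\alpha-2}$. Hence $(\psi^{3/2})'\in\cR_{1/(2\alpha)-1}$, so that $\psi\in\cR_\gamma$ and then $\psi'\in\cR_{\gamma-1}$, with $\gamma=1/(3\alpha)$.

\vip

In both cases $\gamma>1/6$, and $\gamma\leq1$ by concavity. Thus $m=\psi'\circ\psi^{-1}\in\cR_{-\beta}$, with $\beta=1/\gamma-1\in[0,5)$.
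\end{proof}

\begin{proof}[Proof of Corollary \ref{single}]
If $m$ is integrable, then $h(\infty)=\infty$ because $v^2\leq h(v)M(v)$, and thus $M\in\cR_0(h)$. The result follows from Lemmas \ref{da} and \ref{transfer},
together with \eqref{cs}.
\end{proof}

\end{document}
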